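\documentclass[pra,aps,reprint]{revtex4-1}
\usepackage{amsthm,amsmath,amssymb,braket}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Quantum perceptron networks with a run time additive in depth and precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a network of sigmoid quantum perceptrons can be run without paying the logarithm of the error in every layer. The hardware is an Ising model with fixed couplings and one bounded transverse field per qubit, whose pulse is drawn at random. At any accuracy, a gate lasts on average less than five times the inverse width of the sigmoid. A network with $N$ perceptrons, $L$ layers and fan-in $d$ reproduces its output distribution within $\varepsilon$ in a time $\mathcal{O}(L\log 2d+\log(N/\varepsilon))$, where earlier methods give at best $\mathcal{O}(L\log(N/\varepsilon))$. For bounded fan-in this scaling is optimal, and so is our coefficient of $\log(1/\varepsilon)$ for every architecture. We also determine the optimal mean gate time for a broad class of analytic sigmoids, finding $\Theta(\log\log(1/\varepsilon))$ for the logistic function. With ancillas, an additive bound also holds for the full unitary of the network.
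\end{abstract}

\maketitle

A quantum neural network needs a physical operation that gives a qubit a nonlinear response to other qubits. Torrontegui and Garc\'{\i}a-Ripoll\ \cite{TGR} obtained one from an adiabatic passage in an Ising model, and showed that the resulting networks approximate arbitrary continuous functions. From a numerical fit they estimated a run time $\mathcal{O}(L\log^{1/0.15}(N/\varepsilon)/\Omega_f)$ for $N$ neurons in $L$ layers, with error $\varepsilon$ and a sigmoid of width $\Omega_f$. Their gate is an analog alternative to repeat-until-success circuits\ \cite{Cao}, and versions of it have been realized with trapped ions\ \cite{Huber} and superconducting qubits\ \cite{Pechal}.

Later works accelerated the passage with shortcuts to adiabaticity\ \cite{Ban}, built general activations from Fourier series\ \cite{Bravo}, and estimated logistic activations using random evolution times\ \cite{He}. The best scaling that we can extract from the literature comes from quantum signal processing\ \cite{Low,Motlagh}, which implements an analytic response in a time $\mathcal{O}(\log(1/\varepsilon))$. Randomization can halve this cost\ \cite{Martyn}. In either case the network takes $\mathcal{O}(L\log(N/\varepsilon)/\Omega_f)$, a product of depth and precision.

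In this work we turn that product into a sum. We write the sigmoid of Ref.\ \cite{TGR} exactly as an average of responses that take a finite time each. Long pulses are rare, and they seldom lie on the same path through the network. The protocol needs no ancillas, measurements or switching of couplings, and we prove matching lower bounds. The closest ideas are stochastic quantum signal processing\ \cite{Martyn}, randomized evolution times\ \cite{Boixo} and Bernoulli factories\ \cite{Nacu}. Unlike Ref.\ \cite{Martyn}, we match probabilities instead of channels, which is why the mean cost can become independent of $\varepsilon$. Relative phases are recovered with a second protocol that uses ancillas. Formal statements and proofs are in the Supplementary Material.

\section{Quantum perceptron}
We set $\hbar=\Omega_f=1$, so that times are measured in units of $1/\Omega_f$, and use $\hat\sigma^z\ket{s}=(2s-1)\ket{s}$. The network has some input qubits and $N$ perceptrons, arranged in $L$ layers and initialized in $\ket{0}$. Each perceptron has at most $d\geq1$ \emph{parents} among the inputs and earlier layers, and ideally undergoes the rotation
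\begin{equation}
\label{eq:gate}
\hat U_j=e^{i\phi(\hat x_j)\hat\sigma^y_j},\qquad \hat x_j=\sum_k w_{jk}\hat\sigma^z_k-\theta_j,
\end{equation}
where $\sin^2\phi=f$ is the activation function. We assume a known range $\|\hat x_j\|\leq X$. Our upper bounds on the time do not depend on $X$. The activation of Ref.\ \cite{TGR} is
\begin{equation}
g(x)=\frac12\Big(1+\frac{x}{\sqrt{1+x^2}}\Big).
\end{equation}

Each gate is conditioned on qubits that no later gate flips. For any input state, measuring all qubits therefore gives the string $s$ with probability
\begin{equation}
\label{eq:p}
p(s)=p_{\rm in}(s_{\rm in})\prod_j f(x_j)^{s_j}[1-f(x_j)]^{1-s_j},
\end{equation}
where $x_j$ is the value of $\hat x_j$ on $s$. This is a sigmoid belief network\ \cite{Neal}. The output of the universal approximator of Ref.\ \cite{TGR} is one of its marginals. Our figure of merit is the total variation distance $\varepsilon$ from\ \eqref{eq:p}, which bounds the error of that output and of any other probability in the computational basis.

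\section{Implementation}
We use the Ising Hamiltonian of Ref.\ \cite{TGR}, with all couplings permanently on,
\begin{equation}
\label{eq:H}
\hat H(t)=-\frac12\sum_j\big[\Omega_j(t)\hat\sigma^x_j+(\hat x_j+\Delta_j)\hat\sigma^z_j\big].
\end{equation}
Here $\Delta_j$ is a static offset. The real pulses $\Omega_j(t)$ will not depend on the weights or biases.

A pulse of finite duration can only produce a response that is band-limited in $x$. Conversely, a response of bandwidth $u$ with values in $[0,1)$ can be reproduced on $[-X,X]$, to any accuracy, by a bounded pulse of duration $u+1$ (Theorem\ \ref{th:synthesis}). The function $g$ is not band-limited, but it is an average of functions that are:
\begin{equation}
\label{eq:mix}
g(x)=\mathbb{E}\,G(ux),\qquad u=\Gamma\cos\vartheta.
\end{equation}
Here $\Gamma$ is a sum of five independent exponential variables of mean one, and $\sin\vartheta$ is independent of $\Gamma$ and uniform in $[0,1]$. The function $G$ is a sigmoid of unit bandwidth, defined by $G(0)=1/2$ and
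\begin{equation}
\label{eq:G}
G'(\xi)=\frac{24}{\pi}\,\frac{\xi(2+\cos\xi)-3\sin\xi}{\xi^5}.
\end{equation}

The protocol has three steps: (i) draw an independent $u_j$ for each perceptron; (ii) assign to it the pulse of duration $u_j+1$ with response $G(u_jx)$; (iii) start that pulse as soon as the pulses of all its parents have ended. The schedule is known before the run begins. The mean gate time is
\begin{equation}
\mathbb{E}\,u+1=5\pi/4+1<5
\end{equation}
at every accuracy. Since\ \eqref{eq:p} is linear in the response of each perceptron, the average over the draws reproduces it.

The run lasts as long as its slowest path. Abandoning the rare schedules that exceed a deadline, we reach the error $\varepsilon$ within the time
\begin{equation}
\label{eq:main}
T=\Lambda+\sqrt{10L\Lambda}+6L,\qquad \Lambda=\ln\frac{2Nd^{L-1}}{\varepsilon}
\end{equation}
(Theorem\ \ref{th:network}). This is our main result. It gives $T=\mathcal{O}(L\log2d+\log(N/\varepsilon))$, while the mean duration of a run is $\mathcal{O}(L\log2d+\log N)$, with no dependence on $\varepsilon$. The peak field is polynomial in $X$ and $T$, and thus polylogarithmic in $1/\varepsilon$.

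Randomness is needed only because the activation is prescribed, as it is in a trained network. If any sigmoid is acceptable, we may fix $u_j=1$ and run a network with activation $G$ in a time $2L$.

\section{Speed limits}
Consider any control that does not know the biases, allowing ancillas, entanglement, feedback and unbounded fields. If the biases range over $X\geq6\lceil\ln(N/\varepsilon)\rceil$, then even $N$ uncoupled perceptrons require
\begin{equation}
\label{eq:lower}
T\geq\ln\frac{\sqrt N}{\varepsilon}-\frac32\ln\ln\frac N\varepsilon-\mathcal{O}(1)
\end{equation}
(Theorem\ \ref{th:lower}). For $N=1$ this shows that a gate of fixed duration needs $(1-o(1))\ln(1/\varepsilon)$, so stacking such gates must give the product $L\ln(1/\varepsilon)$. In contrast, for a fixed architecture and $\varepsilon\to0$, Eq.\ \eqref{eq:main} gives $T=(1+o(1))\ln(1/\varepsilon)$. To leading order, the whole network costs as much as one optimal neuron.

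The same theorem gives networks of fan-in three, with at most $L^3$ neurons, that need a time proportional to $L$ under single-qubit controls. For bounded $d\geq3$, $N\geq L^3$ and $X$ as above, the optimal worst-case time with single-qubit, bias-independent controls is therefore $\Theta(L+\log(N/\varepsilon))$.

\section{General activation functions}
Take an analytic sigmoid that approaches $0$ and $1$ as $e^{-\psi(|x|)}$, with $\psi$ concave. The least mean time needed to reproduce it within $\eta$ is, up to constant factors,
\begin{equation}
\label{eq:J}
J(\eta)=1+\int_1^\infty\frac{\min\{\psi(x),\ln(1/\eta)\}}{x^2}\,dx
\end{equation}
(Theorem\ \ref{th:general}). Random pulses attain this value, and protocols with measurements and adaptive stopping cannot improve on it.

For $g$ we have $\psi=2\ln(1+x)$, and $J$ is bounded. For the logistic function $1/(1+e^{-x})$ we have $\psi=x$, and $J=\Theta(\log\log(1/\eta))$. Logistic networks thus run in a time $\mathcal{O}(L\log[d\log(N/\varepsilon)]+\log(N/\varepsilon))$.

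\section{Coherent networks}
Each run of the random protocol is unitary, but its average does not preserve the relative phases of\ \eqref{eq:gate}. When these matter, the choice of bandwidths can be made in superposition. If ancillas can control the evolutions $e^{\pm it\hat x_j}$, the unitary of the whole network is obtained within $\varepsilon$ using a total evolution time $\mathcal{O}(L\log2N+\log(1/\varepsilon))$ (Theorem\ \ref{th:coherent}). This variant needs digital gates, whose duration we do not count.

\section{Conclusion}
We have shown that the precision of a perceptron network needs to be paid for only once. For output probabilities this holds in the original Ising model, with explicit constants and with optimal scaling at bounded fan-in.

Two questions remain open. Is the term $L\log d$ necessary in densely connected networks? Can the coherent network be run in additive time with single-qubit controls alone? Our bounds also assume noiseless control, and the robustness of the pulses remains to be studied.

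\clearpage
\begin{widetext}
\centering\large\textbf{Supplementary material}
\end{widetext}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Band-limited functions}
We say that $P$ has \emph{type} $T$ if it is entire, of exponential type at most $T$, and bounded on the real axis. We recall three facts\ \cite{Boas}. An integrable function has type $T$ if and only if its Fourier transform $\tilde P(t)=\int P(x)e^{-ixt}dx$ vanishes outside $[-T,T]$. A function of type $T$ obeys Bernstein's inequality $|P'|\leq T\sup|P|$ on the real axis. It also satisfies, for real $a$ and $b\neq0$,
\begin{equation}
\label{eq:poisson}
\ln|P(a+ib)|\leq T|b|+\frac{|b|}{\pi}\int\frac{\ln|P(x)|\,dx}{(x-a)^2+b^2}.
\end{equation}

Suppose that a parameter $x$ enters a protocol only through a term $\pm x\hat\sigma^z/2$ in the Hamiltonian. Then the probability of any event decided by time $T$ has type $T$ in $x$. Indeed, after deferring measurements and random choices to ancillas, the propagator is entire in $x$ and has norm at most $e^{T|\mathrm{Im}\,x|/2}$. This is the continuous form of the polynomial method\ \cite{Beals}.

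We will use the probability density $\rho(x)=c_m\sinc^{2m}(x/2m)$, where $\sinc v=\sin v/v$ and $m\geq3$ is an integer. It has type $1$, and $\tilde\rho\geq0$ because it is a convolution of indicator functions. From $\int\sinc^2=\pi$, and $\sinc^{2m}v\geq2/3$ for $|v|\leq m^{-1/2}$, we get $1/(2\pi m)\leq c_m\leq3/(8\sqrt m)$. Hence
\begin{equation}
\label{eq:rho}
\int\tilde\rho\,dt\geq\frac1m,\qquad\int_{|x|>v}\rho\,dx\leq\Big(\frac{2m}{v}\Big)^{2m-1}.
\end{equation}
The last bound is at most $e^{-m}$ for $v\geq6m$.

\section{Pulse synthesis}
\begin{theorem}
\label{th:synthesis}
Let $F$ have type $u$, with $0\leq F\leq1$ on the real axis. Put $Y=X+6m$, and assume $F\leq1-\mu$ on $[-4Y,4Y]$, with $0<\mu\leq1/2$. There is a real pulse of duration $u+1$, with $|\Omega|=\mathcal{O}(Y/\sqrt\mu)$, such that $-(\Omega(t)\hat\sigma^x+y\hat\sigma^z)/2$ excites $\ket0$ with a probability $P(y)$ that satisfies
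\begin{equation}
|P(x+Y)-F(x)|\leq e^{-m},\qquad|x|\leq X.
\end{equation}
\end{theorem}

The construction is the Shinnar--Le Roux recursion\ \cite{Pauly}, equivalent to an inverse nonlinear Fourier transform\ \cite{Epstein,Alexis}. We add a bound on the amplitude, modeled on the trace formula of Ref.\ \cite{Deift}.

\begin{proof}
\emph{Target profile.} Let $\chi$ be the convolution of $\rho$ with the indicator of $[-Y,Y]$, and define
\begin{equation}
P(y)=\chi(y-Y)F(y-Y)+\chi(-y-Y)F(-y-Y).
\end{equation}
This function is even, nonnegative and of type $T=u+1$. The two factors $\chi$ add up to $\int_{-2Y}^{2Y}\rho(y-v)dv\leq1$, so $P\leq1-\mu$ for $|y|\leq3Y$. For larger $|y|$, Eq.\ \eqref{eq:rho} gives $P\leq[2m/(|y|-2Y)]^{2m-1}\leq1/2$. Thus $P\leq1-\mu$ everywhere, $P=\mathcal{O}(y^{-4})$ and $\int\sqrt P=\mathcal{O}(Y)$. For $|x|\leq X$ we have $\chi(x)\geq1-e^{-m}$, which gives the stated accuracy. It remains to realize $P$ exactly.

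\emph{Trains of kicks.} Let $h=T/M$ and $z=e^{iyh}$, and apply kicks $e^{i\alpha_n\hat\sigma^x}$ at the times $nh$, $0\leq n\leq M$. Up to a transposition and a fixed diagonal change of basis, the propagator in the interaction picture is
\begin{align}
R_0\cdots R_M&=\begin{pmatrix}q^*&b\\-b^*&q\end{pmatrix},\\
R_n&=\begin{pmatrix}\cos\alpha_n&z^n\sin\alpha_n\\-z^{-n}\sin\alpha_n&\cos\alpha_n\end{pmatrix},\notag
\end{align}
where $q^*(z)=q(1/z)$. The excitation probability is $|b|^2$.

Any two real polynomials $q,b$ of degree at most $M$, with $qq^*+bb^*=1$ and $q(0)>0$, arise in this way with $|\alpha_n|<\pi/2$. To see it, take $\tan\alpha_0=b(0)/q(0)$. Multiplying by $R_0^{-1}$ removes the constant term of $b$ and, by the identity $qq^*+bb^*=1$, the top coefficient of $q$. We then iterate.

By Poisson summation, $P_h(y)=\sum_lP(y+2\pi l/h)$ is a cosine polynomial in $yh$ of degree at most $M$. It equals $P+\mathcal{O}(h^4)$ on $|y|\leq\pi/h$, so $P_h<1$ for small $h$. The Fej\'er--Riesz theorem provides real polynomials with $|b|^2=P_h$ and $|q|^2=1-P_h$ on the unit circle, such that $q(0)>0$ and $q$ has no zeros in the closed disk.

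\emph{Amplitude.} Let $(q_-,b_-)$ and $(q_+,b_+)$ be the entries of $R_0\cdots R_{n-1}$ and $R_n\cdots R_M$. They are polynomials in $z$. Moreover $b_-$ has degree below $n$, $b_+=q_+(0)\tan\alpha_n\,z^n+\mathcal{O}(z^{n+1})$ and $q(0)=q_-(0)q_+(0)$. Inverting the first product gives $b_+=q_-b-b_-q$, that is,
\begin{equation}
q_-\,b/q=b_-+b_+/q.
\end{equation}
Since $1/q$ is analytic in the disk, the $n$-th Fourier coefficient of the right side is $\tan\alpha_n/q_-(0)$. Using $|q_-|\leq1$ in the closed disk,
\begin{equation}
|\tan\alpha_n|\leq\frac{h}{2\pi}\int_{-\pi/h}^{\pi/h}\Big|\frac bq\Big|\,dy\leq\frac h2\,[\Omega_0+o(1)],
\end{equation}
where $\Omega_0=(\pi\sqrt\mu)^{-1}\int\sqrt P\,dy$.

\emph{Limit.} The accumulated angles $\Theta_h(t)=2\sum_{nh\leq t}\alpha_n$ obey $|\Theta_h(t)-\Theta_h(t')|\leq[\Omega_0+o(1)](|t-t'|+h)$. As $h\to0$, a subsequence converges uniformly to a function $\Theta$ with Lipschitz constant $\Omega_0$. In the frame that rotates with $e^{i\Theta\hat\sigma^x/2}$ the Hamiltonian depends only on $y\cos\Theta$ and $y\sin\Theta$, so the propagators converge for each $y$. The pulse $\Omega=\dot\Theta$ has the response $\lim P_h=P$ and satisfies $|\Omega|\leq\Omega_0$.
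\end{proof}

\section{Run time of the network}
\begin{theorem}
\label{th:network}
Let $f=g$ and $0<\varepsilon\leq1/20$. For all weights and biases with $\|\hat x_j\|\leq X$ and all input states, the Hamiltonian\ \eqref{eq:H} with random pulses reproduces\ \eqref{eq:p} within $\varepsilon$ in the time\ \eqref{eq:main}. The fields obey $|\Omega_j|=\mathcal{O}(T^{3/2}(X+T)^{5/2})$. The mean duration of a run is at most $2\ln(Nd^{L-1})+9L+2$.
\end{theorem}

\begin{proof}
\emph{The mixture.} Two-sided Fourier inversion of Wendland's function\ \cite{Wendland}, $\varphi(t)=(1-|t|)_+^3(1+3|t|)$, gives Eq.\ \eqref{eq:G} after integrating by parts. We have $G'\geq0$, because $\xi-3\sin\xi/(2+\cos\xi)$ vanishes at zero and has derivative $(1-\cos\xi)^2/(2+\cos\xi)^2$. Since $\varphi(0)=1$, $G$ is a distribution function of type $1$. For $\xi\geq6$ we have $G'\geq12/(\pi\xi^4)$, so that
\begin{equation}
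\label{eq:margin}
1-G(\xi)\geq c\,(1+|\xi|)^{-3}
\end{equation}
for all $\xi$, with a constant $c>0$.

Equation\ \eqref{eq:mix} is a mixture of P\'olya type\ \cite{Gneiting}, which we verify directly. For $t\geq0$,
\begin{align}
\mathbb{E}\,\varphi(t/\Gamma)&=\frac1{24}\int_t^\infty(r-t)^3(r+3t)e^{-r}dr\notag\\
&=(1+t)e^{-t},
\end{align}
and this is the Fourier transform of $(2/\pi)(1+x^2)^{-2}$. Averaging over $\vartheta$,
\begin{align}
\frac{d}{dx}\mathbb{E}\,G(ux)&=\frac2\pi\int_0^{\pi/2}\frac{\cos^2\vartheta\,d\vartheta}{(1+x^2\cos^2\vartheta)^2}\notag\\
&=\tfrac12(1+x^2)^{-3/2}=g'(x).
\end{align}
Both sides of\ \eqref{eq:mix} equal $1/2$ at the origin, which proves the identity.

\emph{Dynamics.} Take $m=\lceil\ln(2N/\varepsilon)\rceil$, and let $P_u$ be the response that Theorem\ \ref{th:synthesis} assigns to $F(x)=G(ux)$. By\ \eqref{eq:mix}, $\mathbb{E}P_u(x+Y)$ is within $e^{-m}$ of $g(x)$ for $|x|\leq X$. Choose the offsets $\Delta_j=Y+\sum_lw_{lj}$.

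Fix the draws. An undriven qubit conserves $\hat\sigma^z$. While perceptron $j$ is driven, its parents have their final values and its children are still in $\ket0$. Its detuning is therefore $x_j+\Delta_j-\sum_lw_{lj}=x_j+Y$. Qubits that are driven at the same time are never coupled, so the propagator factorizes over them for each configuration of the others. The amplitude of a final string $s$ is then the input amplitude, times a phase, times one single-qubit transition amplitude per perceptron. Its probability is\ \eqref{eq:p} with $f(x_j)$ replaced by $P_{u_j}(x_j+Y)$.

The $u_j$ are independent, so averaging replaces each factor by its mean. Coupling the result to\ \eqref{eq:p}, one neuron at a time, bounds the distance by $Ne^{-m}\leq\varepsilon/2$.

\emph{Duration.} The run lasts the maximum of $\sum_j(u_j+1)$ over chains of perceptrons, each a parent of the next, that cannot be extended backwards. There are at most $Nd^{L-1}$ such chains, with at most $L$ members each. Since $u\leq\Gamma$, each sum is stochastically dominated by $L+\Gamma_{5L}$, where $\Gamma_n$ is a sum of $n$ unit exponentials. The tail bound\ \cite{Laurent}
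\begin{equation}
\Pr[\Gamma_n>n+\sqrt{2nA}+A]\leq e^{-A},
\end{equation}
with $A=\Lambda$, shows that the schedule exceeds\ \eqref{eq:main} with probability at most $\varepsilon/2$. In that case we apply no pulses, and the total error is at most $\varepsilon$.

With $A=\ln(Nd^{L-1})+a$ and $\sqrt{10LA}\leq A+3L$, the duration exceeds $2A+9L$ with probability at most $e^{-a}$. This gives the mean. Finally, the pulses that we use have $u_j\leq T$ and $Y=\mathcal{O}(X+T)$. Equation\ \eqref{eq:margin} allows $\mu^{-1}=\mathcal{O}(T^3Y^3)$, which gives the amplitude.
\end{proof}

\section{Lower bounds}
\begin{theorem}
\label{th:lower}
Let $f=g$ and $0<\varepsilon\leq1/20$.

(a) Take $N$ perceptrons with zero weights and $X\geq6\lceil\ln(N/\varepsilon)\rceil$. Suppose that a protocol lasts at most $T$, depends on the biases only through the terms $\theta_j\hat\sigma^z_j/2$, and has error at most $\varepsilon$ whenever all $|\theta_j|\leq X$. Then $T$ satisfies\ \eqref{eq:lower}.

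(b) There is a constant $w$ such that, for each $L$, some network with $L$ layers, fan-in three, $N\leq L^3$ and weights $w$ needs $T\geq(L-\ln5)/(11ew)$ under arbitrary, possibly random, single-qubit control fields.
\end{theorem}

\begin{proof}
(a) Put $m=\lceil\ln(N/\varepsilon)\rceil$ and $\omega=T+2$. Draw the $x_j=-\theta_j$ independently from $\rho$. By\ \eqref{eq:rho}, the ideal and actual joint laws of $(x,s)$ are within $\varepsilon+Ne^{-m}\leq2\varepsilon$. Define
\begin{equation}
Z_j=(2s_j-1)\sin\omega x_j,\qquad Q=\prod_j(1+iaZ_j),
\end{equation}
with $0<a\leq N^{-1/2}$, so that $|Q|\leq\sqrt e$.

In the actual protocol every outcome probability has type $T$ in each $x_j$. Multiplied by $\rho(x_j)$ it has type $T+1<\omega$, so its integral against $\sin\omega x_j$ vanishes. Every nonconstant term in the expansion of $Q$ thus has zero mean, and $\mathbb{E}Q=1$.

In the ideal network the $Z_j$ are independent, with a common mean $\gamma$. We use $2g(x)-1=(2/\pi)\int_0^\infty K_1(t)\sin xt\,dt$, where the Bessel function $K_1$ is decreasing and obeys $K_1(t)\geq\sqrt{\pi/2t}\,e^{-t}$. Together with\ \eqref{eq:rho}, this gives
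\begin{equation}
\label{eq:gamma}
\gamma=\frac1\pi\int_0^\infty K_1(t)\tilde\rho(t-\omega)\,dt\geq\frac{e^{-T-3}}{m\sqrt{2\pi(T+3)}}.
\end{equation}
Choose $a=\min\{N^{-1/2},(N\gamma)^{-1}\}$. Since $Na\gamma\leq1$, the ideal mean of $Q$ satisfies
\begin{equation}
\mathrm{Im}(1+ia\gamma)^N\geq\sin(N\arctan a\gamma)\geq\tfrac12Na\gamma.
\end{equation}
The two means differ by at most $4\sqrt e\,\varepsilon<1/2$, and $Na\gamma=\min\{\sqrt N\gamma,1\}$. Hence $\sqrt N\gamma\leq8\sqrt e\,\varepsilon$. Inserting\ \eqref{eq:gamma} gives\ \eqref{eq:lower}.

(b) Layer $l=0,\ldots,L$ consists of the sites $(i,j)$ with $i,j\geq0$ and $i+j\leq L-l$, where layer $0$ is the input. The parents of $(i,j)$ are $(i,j)$, $(i+1,j)$ and $(i,j+1)$ in the previous layer, and all biases vanish. There are $\binom{L+2}{3}\leq L^3$ perceptrons. Each follows the majority of its parents, except with probability at most $g(-w)$.

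Toom's theorem\ \cite{Toom} states that, if this probability is below an absolute constant, every site at every depth agrees with a uniform input with probability at least $3/4$. Fix such a $w$. The firing probabilities of the last neuron for the all-zero and all-one inputs then differ by at least $1/2$, and by at least $2/5$ in the actual protocol.

Move the single-qubit terms into the interaction picture. Each coupling has norm $w/2$ and overlaps at most $11$ couplings, including itself. At least $L$ couplings separate the last neuron from the inputs. For each choice of controls, the Lieb--Robinson series\ \cite{Lieb} bounds the effect of flipping all inputs by
\begin{equation}
2\sum_{n\geq L}\frac{(11wT)^n}{n!}\leq2e^{11ewT-L}.
\end{equation}
This must be at least $2/5$.
\end{proof}

\section{Analytic sigmoids}
Let $\psi$ be continuous, concave, strictly increasing and unbounded, with $\psi(0)=0$. Let $f$ be analytic on the closed strip $|\mathrm{Im}\,z|\leq\lambda$ and real on the real axis. Writing $x=\mathrm{Re}\,z$, we assume for some $C\geq1$ that
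\begin{align}
|f(z)|&\leq Ce^{-\psi(|x|)}\quad(x\leq0),\notag\\
|1-f(z)|&\leq Ce^{-\psi(|x|)}\quad(x\geq0),\\
\min\{f(x),1-f(x)\}&\geq e^{-\psi(|x|)}/C.\notag
\end{align}
Constants in this section may depend on $f$.

\begin{theorem}
\label{th:general}
Let $\eta>0$ be sufficiently small.

(a) For every $X$ there are bounded pulses of duration $\mathcal{O}(J(\eta))+k$, with $k=0,1,\ldots$ drawn with probability $p_k=(1-e^{-\lambda})e^{-\lambda k}$, whose mean response is within $\eta$ of $f$ on $[-X,X]$. The network runs in a time $\mathcal{O}(LJ(\varepsilon/2N)+L\log d+\log(N/\varepsilon))$.

(b) Let $X\geq\ln(1/\eta)$. Any protocol that accesses $x$ only through $x\hat\sigma^z/2$, and fires with a probability within $\eta$ of $f(x)$ on $[-X,X]$, has a mean duration of at least $cJ(\eta)$ at $x=0$, with a constant $c>0$.
\end{theorem}

Part (a) adds rare, amplified corrections to a base approximation, as in Ref.\ \cite{Martyn}. The difficulty is to keep every response inside $[0,1]$ where $f$ saturates. For this we use Ingham's products\ \cite{Ingham}.

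\begin{proof}
(a) Put $M=\lceil\ln(1/\eta)\rceil$ and $W(x)=\exp[-\min\{\psi(|x|),M\}]$. Concavity gives $W(x-t)\leq W(x)/W(t)$. With $r_l=\max\{1,\psi^{-1}(l)\}$, define
\begin{equation}
\kappa(v)=\sinc v\prod_{l=1}^M\sinc(ev/r_l).
\end{equation}
For $x\geq1$, the number of $r_l\leq x$ is $\lfloor-\ln W(x)\rfloor$. Writing $1/r_l=\int_{r_l}^\infty dx/x^2$, we find that $\kappa$ has type $\beta=1+e\sum_l1/r_l=\mathcal{O}(J)$. We also have $|\sinc v|\leq e^{|\mathrm{Im}\,v|}\min\{1,1/|v|\}$, so each $r_l\leq|\mathrm{Re}\,v|$ contributes a factor $1/e$. In the strip, with $t=\mathrm{Re}\,v$,
\begin{equation}
|\kappa(v)|=\mathcal{O}\big(e^{\lambda\beta}W(t)/(1+|t|)\big).
\end{equation}

For $n>\beta$ the kernel $\kappa(v)\sin(nv)/\pi v$ has unit integral and type $n+\beta$. Let $f_n$ be its convolution with $f$. Splitting the sine and shifting the contours past the pole at $v=0$,
\begin{equation}
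\label{eq:contour}
f_n(x)-f(x)=\sum_\pm\pm\!\!\int\limits_{\mathrm{Im}\,v=\pm\lambda}\!\!\frac{e^{\pm inv}\kappa(v)f(x-v)}{2\pi iv}\,dv.
\end{equation}
For $x\leq0$ we have $|f(x-v)|\leq(C+1)W(x)/W(t)$. This follows from the decay of $f$ when $x-t\leq0$, and from $|t|>|x|$ otherwise. For $x\geq0$ we apply the same argument to $1-f$. In both cases
\begin{equation}
|f_n(x)-f(x)|\leq Ae^{-\lambda(n-\beta)}W(x),
\end{equation}
with a constant $A$.

Let $\bar f=\eta+(1-2\eta)f$, and define $\bar f_n$ likewise. Then $\min\{\bar f,1-\bar f\}\geq W/C$. Set
\begin{equation}
F_k=\bar f_{n_0}+(\bar f_{n_0+k+1}-\bar f_{n_0+k})/p_k.
\end{equation}
The sum $\sum_kp_kF_k$ telescopes to $\bar f$, and
\begin{equation}
|F_k-\bar f|\leq Ae^{-\lambda(n_0-\beta)}\Big(1+\frac2{1-e^{-\lambda}}\Big)W.
\end{equation}
This is at most $W/2C$ for a suitable $n_0=\beta+\mathcal{O}(1)$. Thus $0\leq F_k\leq1-e^{-M}/2C$, and $F_k$ has type $\mathcal{O}(J)+k$. Theorem\ \ref{th:synthesis}, with $m=M$, realizes the mixture with a total error $2\eta$. Halving $\eta$ changes $J$ by less than one. The bound for the network follows as in Theorem\ \ref{th:network}, using a Chernoff bound for sums of geometric variables.

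(b) Let $\tau$ be the mean duration at $x=0$, and put $T=4\tau/f(0)$. Let $P(x)$ be the probability of stopping by time $T$ and firing. It has type $T$ and satisfies $P\leq f+\eta$ on $[-X,X]$. Markov's inequality gives $P(0)\geq f(0)/2$ for small $\eta$.

Since $\ln|P|$ is subharmonic, $\ln P(0)$ is at most its average over the unit circle. We insert\ \eqref{eq:poisson}, using $\ln P\leq0$ on the real axis and $(x-a)^2+b^2\leq4x^2$ for $|x|\geq1$:
\begin{equation}
\ln P(0)\leq\frac2\pi\Big[T+\frac1{4\pi}\int_1^X\frac{\ln P(-x)}{x^2}\,dx\Big].
\end{equation}
Here $\ln P(-x)\leq\ln(C+1)-\min\{\psi(x),\ln(1/\eta)\}$, and the region $x>X$ contributes at most one to\ \eqref{eq:J}. Hence $T\geq J/4\pi-\mathcal{O}(1)$. For small $\eta$, $P$ also falls below $f(0)/4$ at a fixed distance from the origin. By Bernstein's inequality, $T$ is then bounded below by a positive constant. The two bounds together give the claim.
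\end{proof}

\section{Unitary of the network}
We now allow ancillas and arbitrary gates that do not depend on the weights or biases. The network is accessed in steps of duration $h$. In each step the ancillas select a layer and signs $\tau_j\in\{-1,0,1\}$, and the qubits evolve with $\exp(ih\sum_j\tau_j\hat x_j)$, summed over that layer. We count the total duration of these steps.

\begin{theorem}
\label{th:coherent}
For $f=g$ and any $X$, the ordered product $\prod_j\hat U_j$ can be implemented within $\varepsilon$ in operator norm, including the return of the ancillas to their initial state, in a time $\mathcal{O}(L\log2N+\log(1/\varepsilon))$.
\end{theorem}

We use two known results. First, a Laurent polynomial of degree $n$ in a unitary, bounded by one on the unit circle, is a block of a circuit with one ancilla and $\mathcal{O}(n)$ controlled uses of that unitary and its inverse\ \cite{Motlagh}. Second, suppose that a linear combination of such blocks, or of their products, has total weight at most two and lies within $\delta$ of a unitary. Then oblivious amplitude amplification implements that unitary with error $\mathcal{O}(\sqrt\delta)$, using three calls to the circuit that selects the terms or to its inverse\ \cite{Berry}. The truncation in total degree also follows Ref.\ \cite{Berry}.

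\begin{proof}
For $f=g$ the angle is $\phi(x)=\pi/4+\frac12\arctan x$. Choose $h\leq1$ with $h^2X^3\leq\delta/N$, and replace $e^{i\phi(x)}$ by the periodic function $V(x)=\exp[i\phi(h^{-1}\sin hx)]$. This changes the product of gates by at most $\delta$.

The function $V$ is analytic and bounded on $|\mathrm{Im}\,x|\leq1/2$, uniformly in $h$. Equation\ \eqref{eq:contour}, with $\kappa=\sinc$, gives periodic approximants of type $n+1$ and error at most $Ae^{-n/2}$, with an absolute constant $A$. Telescoping them from $n=n_0$ gives
\begin{equation}
V=\sum_{k\geq0}a_kV_k,\qquad|V_k|\leq1,
\end{equation}
where $a_0=1+Ae^{-n_0/2}$ and $a_k=2Ae^{-(n_0+k-1)/2}$ for $k\geq1$. Each $V_k$ is a Laurent polynomial in $e^{ihx}$ of degree at most $(n_0+k+1)/h$. We take $n_0=2\ln N+\mathcal{O}(1)$, so that $\sum_ka_ke^{k/4}\leq1+1/2N$.

The gate of perceptron $j$ acts as $V(\hat x_j)$ when $\hat\sigma^y_j=1$, and as its complex conjugate when $\hat\sigma^y_j=-1$. Its $k$-th term is therefore a block of a circuit of duration $\mathcal{O}(n_0+k)$. Expanding the product of all gates gives terms labeled by $\mathbf{k}=(k_1,\ldots,k_N)$. With $|\mathbf{k}|=\sum_jk_j$, their weights satisfy
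\begin{equation}
\sum_{\mathbf{k}}e^{|\mathbf{k}|/4}\prod_ja_{k_j}\leq\Big(1+\frac1{2N}\Big)^N<2.
\end{equation}
Discarding the terms with $|\mathbf{k}|>4\ln(1/\delta)$ changes the operator by at most $2\delta$.

The perceptrons of a layer run in parallel, so each remaining term takes a time $\mathcal{O}(Ln_0+\ln(1/\delta))$. A register that holds $\mathbf{k}$ selects the steps and the gates, and pads the shorter terms with idle steps. Amplitude amplification, with $\delta$ a small multiple of $\varepsilon^2$, completes the proof.
\end{proof}

\end{document}
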